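\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wt}{wt}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\scal}[1]{\left\langle#1\right\rangle}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ii}{\mathrm{i}}
\numberwithin{equation}{section}

\title{Polyhedral Gauss sums, and two tetrahedra of volume $1/6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Malikiosis, Robins and Zhang showed that $G_P(n)=\vol(P)G(n)^d$ whenever the polytope $P$ multi-tiles $\RR^d$ under the group $\cG$ generated by signed permutations and integer translations. Here $G_P(n)$ is their polyhedral Gauss sum and $G(n)$ is the classical one. Their converse theorem asserts that, up to $\cG$, only one lattice tetrahedron of volume $1/6$ satisfies this formula for $n\leq4$. We show that this assertion is false as stated, and we give a short elementary proof of the correct classification. There are exactly two such tetrahedra, both multi-tile, and the values $n=1$ and $n=4$ suffice to detect them.
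\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to determine, by a short argument, the lattice tetrahedra of minimal volume whose Gauss sums have the closed form found by Malikiosis, Robins and Zhang \cite{MRZ}. The idea is to work with the normals to the faces. These are integer vectors, and their Gram matrix records the dihedral angles. Two Gram determinants then decide the question: that of all four normals is $0$, and that of any three is $1$.

Polyhedral Gauss sums were studied in \cite{MRZ} as a test for multi-tiling. Polytopes that have the closed form for $n=1$ were later called \emph{concrete} \cite{BCRT}, and Garber and Pak \cite{GP} showed that a concrete polytope need not multi-tile.

We recall the definitions. Let $P\subset\RR^d$ be a $d$-dimensional convex polytope, with indicator function $1_P$. Its solid angle at $x\in\RR^d$ is
\[
\omega_P(x)=\frac{\vol(B(x,r)\cap P)}{\vol(B(x,r))}\qquad(r>0\text{ small}).
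\]

\begin{defn}[\cite{MRZ}]
For a positive integer $n$, and with $e(x)=e^{2\pi\ii x}$, put
\[
G_P(n)=\sum_{x\in\ZZ^d}\omega_{nP}(x)\,e\bigg(\frac{\norm{x}^2}{n}\bigg),
\qquad
G(n)=\sum_{k=0}^{n-1}e\bigg(\frac{k^2}{n}\bigg).
\]
\end{defn}

Let $\cW$ be the group of signed permutations of the coordinates, that is, of the orthogonal maps preserving $\ZZ^d$. Let $\cG$ be the group of maps $x\mapsto w(x+\lambda)$ with $w\in\cW$ and $\lambda\in\ZZ^d$. The polytope $P$ \emph{multi-tiles} if $\sum_{g\in\cG}1_P(gx)$ is constant almost everywhere. The first result of \cite{MRZ} is the following, which we reprove in a few lines.

\begin{thm}\label{direct}
If $P$ multi-tiles, then $G_P(n)=\vol(P)G(n)^d$ for every $n\geq1$.
\end{thm}

Most of \cite{MRZ} is devoted to a converse. Consider the tetrahedra
\begin{align*}
T_1&=\conv\{(0,0,0),\,(1,0,0),\,(1,1,0),\,(1,1,1)\},\\
T_2&=\conv\{(0,0,0),\,(1,0,0),\,(0,0,-1),\,(1,1,1)\}.
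\end{align*}
Theorem 1.3 of \cite{MRZ} states that every lattice tetrahedron of volume $1/6$ with the closed form for $n=1,2,3,4$ is carried to $T_1$ by an element of $\cG$. (The group is $\cG$ in the abstract of \cite{MRZ}; the $\cW$ in the theorem omits the necessary translations.) \emph{This statement is false.} The tetrahedron $T_2$ has the closed form for every $n$, and it is not congruent to $T_1$, since it has an edge of length $\sqrt6$. It occurs in \cite{MRZ}, but is discarded there through an arithmetical slip, which we locate in Section \ref{sums}. We prove that it is the only omission, under a weaker hypothesis.

\begin{thm}\label{converse}
For a lattice tetrahedron $T\subset\RR^3$ of volume $1/6$, the following are equivalent.
\begin{itemize}
\item[(a)] $G_T(n)=\vol(T)G(n)^3$ for $n=1$ and $n=4$.
\item[(b)] There is $g\in\cG$ with $g(T)=T_1$ or $g(T)=T_2$.
\item[(c)] $T$ multi-tiles.
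\item[(d)] $G_T(n)=\vol(T)G(n)^3$ for every $n\geq1$.
\end{itemize}
\end{thm}

In particular, the conclusion drawn in \cite{MRZ}, that for these tetrahedra the closed form implies multi-tiling, is correct.

Our first step is taken from \cite{MRZ}: reduction modulo $2$ turns the hypothesis into linear relations among the dihedral angles. We derive these relations by a single computation. The long part of \cite{MRZ} solves them by means of the van Oosterom--Strackee formula, external solid angles, conjugation in multiquadratic fields and Diophantine equations. All of this is replaced here by the two determinants. We know of no other treatment of the converse, and of no earlier correction. The proofs below use no result of \cite{MRZ}.

\section{Preliminaries}

We need two facts about multi-tiling. The first, with its averaging argument, is from \cite{MRZ}.

\begin{prop}\label{const}
If $P$ multi-tiles, then $\sum_{g\in\cG}\omega_P(gx)=|\cW|\vol(P)$ for every $x\in\RR^d$.
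\end{prop}

\begin{proof}
Suppose that $\sum_{g}1_P(gy)=m$ for almost all $y$. On a bounded set only finitely many terms are nonzero. Integrating over $[0,1]^d$ gives $m=|\cW|\vol(P)$. Averaging over a small ball centred at $x$ gives $\sum_g\omega_P(gx)=m$, as each $g$ is an isometry.
\end{proof}

\begin{prop}\label{two}
Both $T_1$ and $T_2$ multi-tile.
\end{prop}

\begin{proof}
The images of $T_1=\{1\geq x\geq y\geq z\geq0\}$ under coordinate permutations and integer translations tile $\RR^3$. These maps generate a subgroup of index $8$ in $\cG$, so $T_1$ multi-tiles with multiplicity $8$.

The point $p=(\frac12,\frac12,0)$ is the midpoint of the edge of $T_1$ from $(0,0,0)$ to $(1,1,0)$, and also of the edge of $T_2$ from $(0,0,-1)$ to $(1,1,1)$. Bisecting these edges gives dissections $T_1=Q\cup Q_1$ and $T_2=Q\cup Q_2$, where
\begin{align*}
Q&=\conv\{p,\,(1,0,0),\,(0,0,0),\,(1,1,1)\},\\
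Q_1&=\conv\{p,\,(1,0,0),\,(1,1,0),\,(1,1,1)\},\\
Q_2&=\conv\{p,\,(1,0,0),\,(0,0,0),\,(0,0,-1)\}.
\end{align*}
The half-turn $(x,y,z)\mapsto(1-y,1-x,-z)$ belongs to $\cG$ and takes $Q_1$ to $Q_2$. Hence the sums over $\cG$ for $T_1$ and for $T_2$ agree almost everywhere.
\end{proof}

\begin{rem}
Both shapes are classical. Up to similarity, $T_1$ and $T_2$ belong to the first and second families of Hill \cite{Hill}; in \cite[Table 1]{CS} they are $H_1$ with $\alpha=\pi/4$ and $H_2$ with $\sin\alpha=1/\sqrt3$. Bisecting a tetrahedron of the first family is also the classical way to obtain the other two families.
\end{rem}

\section{Gauss sums}\label{sums}

For $x\in\frac1n\ZZ^d$ put $\phi(x)=e(n\norm{x}^2)$, so that
\[
G_P(n)=\sum_{x\in\frac1n\ZZ^d}\omega_P(x)\phi(x).
\]
The function $\phi$ is $\cG$-invariant, because $\cW$ preserves norms and $n\norm{x+\lambda}^2-n\norm{x}^2\in\ZZ$ for $\lambda\in\ZZ^d$. In particular $G_{g(P)}(n)=G_P(n)$ for $g\in\cG$.

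\begin{proof}[Proof of Theorem \ref{direct}]
Let $X=\frac1n\ZZ^d\cap[0,1)^d$, and note that $\sum_{x\in X}\phi(x)=G(n)^d$. For fixed $w\in\cW$, the points $w(x+\lambda)$ with $x\in X$ and $\lambda\in\ZZ^d$ run once through $\frac1n\ZZ^d$. By Proposition \ref{const},
\[
|\cW|\,G_P(n)=\sum_{x\in X}\phi(x)\sum_{g\in\cG}\omega_P(gx)=|\cW|\vol(P)\,G(n)^d.\qedhere
\]
\end{proof}

\begin{rem}
By Proposition \ref{two}, $T_2$ therefore has the closed form for every $n$. It is rejected in \cite{MRZ} by the evaluation of $G_{T_2}(3)$ just before Proposition 5.4 of that paper. There the real part of $1+3e(2/3)$ is taken to be $-2$ instead of $-\frac12$, and the next line has $\frac54$ in place of $\frac34$. The corrected value is
\[
G_{T_2}(3)=3\big(\omega_{23}-\tfrac14\big)+\big(\omega_{23}-\tfrac34\big)\ii\sqrt3,
\]
where $2\pi\omega_{23}$ is the dihedral angle at the longest edge. The faces at that edge have the orthogonal normals $(1,-1,0)$ and $(1,1,-1)$. So $\omega_{23}=\frac14$, and $G_{T_2}(3)=-\ii\sqrt3/2=G(3)^3/6$.
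\end{rem}

\section{Normals and dihedral angles of a tetrahedron}

In this section $T$ is any tetrahedron in $\RR^3$, with vertices $v_0,v_1,v_2,v_3$. Let $\theta_{ij}$ be its dihedral angle at the edge $v_iv_j$, in radians, and let $\omega_i=\omega_T(v_i)$. The formula for the area of a spherical triangle reads
\begin{equation}\label{girard}
4\pi\omega_i=\sum_{j\neq i}\theta_{ij}-\pi.
\end{equation}
Let $m_i$ be the gradient of the $i$-th barycentric coordinate. It is an inner normal to the face opposite $v_i$, and for $\{i,j,k,l\}=\{0,1,2,3\}$ we have
\begin{equation}\label{normals}
m_0+m_1+m_2+m_3=0,\qquad \scal{m_k,m_l}=-\norm{m_k}\norm{m_l}\cos\theta_{ij}.
\end{equation}
We also recall the identity
\begin{equation}\label{triangle}
\cos^2\alpha+\cos^2\beta+\cos^2\gamma+2\cos\alpha\cos\beta\cos\gamma=1
\qquad(\alpha+\beta+\gamma=\pi).
\end{equation}

The next proposition is the main step. It involves no arithmetic.

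\begin{prop}\label{rigid}
If $\theta_{03}=\pi/3$ and $\theta_{02}+\theta_{13}=\theta_{01}+\theta_{12}+\theta_{23}=\pi$, then $\theta_{02}=\theta_{13}=\pi/2$.
\end{prop}

\begin{proof}
Write $\alpha,\beta,\gamma,\delta$ for $\theta_{01},\theta_{12},\theta_{23},\theta_{02}$, write $A,B,C,c$ for their cosines, and put $s=\sin\frac{\alpha-\gamma}2$. By \eqref{girard}, the numbers $4\pi\omega_0,\dots,4\pi\omega_3$ are
\[
\alpha+\delta-\tfrac{2\pi}3,\qquad \pi-\gamma-\delta,\qquad \delta-\alpha,\qquad \gamma-\delta+\tfrac\pi3.
\]
They are positive. Adding them in pairs gives $\frac\pi3<\delta<\frac{2\pi}3$, $|\alpha-\gamma|<\frac\pi3$ and $\alpha+\gamma>\frac\pi3$. The last inequality means that $0<\beta<\frac{2\pi}3$. Thus
\begin{equation}\label{bounds}
|c|<\tfrac12,\qquad |s|<\tfrac12,\qquad \big|\cos\tfrac{3\beta}2\big|<1.
\end{equation}

The four unit normals are linearly dependent, so their Gram determinant
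\[
\begin{vmatrix}
1&-C&c&-B\\
-C&1&-\frac12&-c\\
c&-\frac12&1&-A\\
-B&-c&-A&1
\end{vmatrix}
\]
is zero. Expanded, this says
\[
(1-A^2-B^2-C^2-2ABC)+\big(AC+\tfrac B2+c^2\big)^2-2c^2-\tfrac14-c(C-A)(2B-1)=0.
\]
Since $\alpha+\beta+\gamma=\pi$, the first bracket vanishes by \eqref{triangle}, and
\[
AC+\tfrac B2=\tfrac12-s^2,\qquad C-A=2s\cos\tfrac\beta2,\qquad (2B-1)\cos\tfrac\beta2=\cos\tfrac{3\beta}2.
\]
The equation therefore becomes
\[
(c^2-s^2)^2=c^2+s^2+2cs\cos\tfrac{3\beta}2,
\]
which implies
\[
(|c|-|s|)^2\big(1-(|c|+|s|)^2\big)+2|cs|\big(1-\big|\cos\tfrac{3\beta}2\big|\big)\leq0.
\]
By \eqref{bounds}, this forces $|c|=|s|$ and $cs=0$. Hence $c=0$.
\end{proof}

\section{The converse for tetrahedra of volume $1/6$}

Now let $T$ be a lattice tetrahedron of volume $1/6$. After an integer translation, $v_0=0$ and $v_1,v_2,v_3$ is a basis of $\ZZ^3$. The dual basis is $m_1,m_2,m_3$, so by \eqref{normals} any three of the $m_i$ form a basis of $\ZZ^3$.

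\begin{prop}\label{relations}
Suppose that $G_T(n)=G(n)^3/6$ for $n=1$ and $n=4$. Then the vertices can be numbered so that $\theta_{03}=\pi/3$ and one of the following holds:
\begin{align}
\theta_{02}+\theta_{13}&=\theta_{01}+\theta_{12}+\theta_{23}=\pi,\tag{I}\label{I}\\
\theta_{01}+\theta_{02}&=\theta_{12}+\theta_{13}+\theta_{23}=\pi.\tag{II}\label{II}
\end{align}
\end{prop}

\begin{proof}
Let the \emph{weight} $\wt(x)$ of $x\in\ZZ^3$ be its number of odd coordinates, so that $e(\norm{x}^2/4)=\ii^{\wt(x)}$. The weight of the edge $v_iv_j$ is $\wt(v_i+v_j)$. Put $\omega_{ij}=\theta_{ij}/(2\pi)$, let $S_r$ be the sum of the $\omega_{ij}$ over the edges of weight $r$, and let $S=S_1+S_2+S_3$. The six vectors $v_i+v_j$ and the vector $u=v_0+v_1+v_2+v_3$ represent the seven nonzero classes of $\ZZ^3/2\ZZ^3$. So no edge has weight $0$, and
\[
\ii^{\wt(u)}+\sum_{i<j}\ii^{\wt(v_i+v_j)}=(1+\ii)^3-1=-3+2\ii.
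\]

The lattice points of $nT$ are the sums $\sum k_iv_i$ with integers $k_i\geq0$ and $\sum k_i=n$. For $n=1$, \eqref{girard} gives $G_T(1)=\sum\omega_i=S-1$. For $n=4$, the points are as follows.
\[
\begin{array}{l|ccccc}
\text{point}&4v_i&2v_i+2v_j&3v_i+v_j&v_i+v_j+2v_k&u\\ \hline
\text{class modulo }2&0&0&v_i+v_j&v_i+v_j&u\\
\text{solid angle}&\omega_i&\omega_{ij}&\omega_{ij}&1/2&1
\end{array}
\]
Each pair $\{i,j\}$ accounts for two points of the third kind and two of the fourth. Therefore
\begin{align*}
G_T(4)&=(S-1)+S+2(\ii S_1-S_2-\ii S_3)+(-3+2\ii)\\
&=2(S_1+S_3-2)+2\ii(S_1-S_3+1).
\end{align*}
Comparing with $G(1)^3/6=\frac16$ and $G(4)^3/6=(2+2\ii)^3/6=\frac83(-1+\ii)$, we find
\[
S_1=S_2=\tfrac12,\qquad S_3=\tfrac16.
\]

As $S_3>0$ and only one class has weight $3$, exactly one edge has weight $3$. Call it $v_0v_3$; then $\theta_{03}=\pi/3$. For $j=1,2$, the classes of $v_0v_j$ and $v_jv_3$ add up to $(1,1,1)$, so their weights are $1$ and $2$ in some order. Exchanging $v_0$ and $v_3$ if necessary, we may assume that $v_0v_1$ has weight $1$. The weights of $v_0v_2$ and $v_1v_2$ then have opposite parity. The equations $S_1=S_2=\frac12$ are now \eqref{I} if $v_0v_2$ has weight $2$, and \eqref{II} if it has weight $1$.
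\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Proposition \ref{two} gives (b)$\Rightarrow$(c), Theorem \ref{direct} gives (c)$\Rightarrow$(d), and (d)$\Rightarrow$(a) is trivial. Assume (a), number the vertices as in Proposition \ref{relations}, and translate $v_0$ to the origin. We shall determine the Gram matrix $M$ of $m_1,m_2,m_3$. Consider the integers $a_i=\norm{m_i}^2$ and $t=\scal{m_2,m_3}$. Since $\theta_{03}=\pi/3$,
\[
1=\det M=a_1a_2a_3\big(\tfrac34-\cos^2\theta_{01}-\cos\theta_{02}(\cos\theta_{01}+\cos\theta_{02})\big).
\]
The last term in the bracket vanishes: in case \eqref{I} we have $\cos\theta_{02}=0$ by Proposition \ref{rigid}, and in case \eqref{II} we have $\cos\theta_{01}+\cos\theta_{02}=0$. As $t^2=a_2a_3\cos^2\theta_{01}$, we obtain
\[
4=a_1(3a_2a_3-4t^2).
\]
So $a_1$ divides $4$. No primitive vector of $\ZZ^3$ has squared length $4$, hence $a_1\leq2$. By symmetry $a_2\leq2$ as well: reverse the order of the vertices in case \eqref{I}, and exchange $v_1$ and $v_2$ in case \eqref{II}. But $\scal{m_1,m_2}=-\frac12\sqrt{a_1a_2}$ is an integer, and so
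\begin{equation}\label{small}
a_1=a_2=2,\qquad \scal{m_1,m_2}=-1,\qquad 3a_3=2t^2+1.
\end{equation}
Moreover, $-\scal{m_0,m_2}=\scal{m_1+m_2+m_3,m_2}=1+t$.

\medskip\noindent
$\boxed{\text{Case (I)}}$ By Proposition \ref{rigid}, $\scal{m_1,m_3}=\scal{m_0,m_2}=0$. Thus $t=-1$, and $a_3=1$ by \eqref{small}. So $M$ is the Gram matrix of
\[
(1,-1,0),\quad(0,1,-1),\quad(0,0,1),
\]
which is the basis dual to the nonzero vertices of $T_1$.

\medskip\noindent
$\boxed{\text{Case (II)}}$ From $a_1=a_2$ and $\theta_{01}+\theta_{02}=\pi$ we get $\scal{m_1,m_3}=-t$. So $m_3$ is orthogonal to $m_1+m_2$, and \eqref{normals} gives
\[
a_0=a_3+2,\qquad
\cos\theta_{12}=\sqrt{\frac{a_3}{a_0}},\qquad
\cos\theta_{13}=\frac{1+t}{\sqrt{2a_0}},\qquad
\cos\theta_{23}=\frac{1-t}{\sqrt{2a_0}}.
\]
These three angles add up to $\pi$. Substituting in \eqref{triangle} and multiplying by $a_0$, we get
\[
(t^2-1)\big(1-\sqrt{a_3/a_0}\,\big)=0.
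\]
Hence $t=\pm1$, and $a_3=1$ by \eqref{small}. Exchanging $v_1$ and $v_2$ if necessary, we may take $t=1$. Then $M$ is the Gram matrix of
\[
(1,-1,0),\quad(0,1,-1),\quad(0,1,0),
\]
which is the basis dual to the nonzero vertices of $T_2$.

\medskip
Two bases of $\ZZ^3$ with the same Gram matrix differ by an orthogonal map preserving $\ZZ^3$, that is, by some $w\in\cW$. Being orthogonal, $w$ also matches the dual bases. So $w(T)=T_1$ in case \eqref{I} and $w(T)=T_2$ in case \eqref{II}, which proves (b).
\end{proof}

\end{document}
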